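\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\spa}{\medskip\noindent}

\begin{document}

\title{Dissections of polytopes into cylinders and pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension at least three, we show that a convex polytope can be cut, with no piece being moved, into cylinders and homothetic copies of prescribed polytopes exactly when its Hadwiger invariants of degree one are a non-negative combination of theirs. In particular, a convex polytope in $\R^3$ can be cut into prisms if and only if its edge invariants vanish. We deduce that every polytope can be cut into products of pyramids over parallelotopes. This solves, in all dimensions, the problem of subdividing the simplex into polytopes of depth two, which comes from the theory of ReLU networks.
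\end{abstract}

\tableofcontents

\section*{Introduction}

The depth of ReLU networks has a counterpart in convex geometry (see~\cite{HBDS23}). Starting from points, one alternately takes convex hulls of two polytopes and Minkowski sums. The polytopes obtained in $k$ rounds are said to have depth at most $k$, and their support functions are computed with $k$ hidden layers. The depth of a simplex grows with its dimension. However, Bakaev, Brunck, Hertrich, Stade and Yehudayoff~\cite{BBHSY25} discovered that, in order to compute its support function, it is enough to \emph{subdivide} the simplex into polytopes of small depth. They found subdivisions of depth two in dimensions $3$ and $4$, and in this way disproved a conjecture of~\cite{HBDS23}. Their method leads to the following problem: can a simplex of any dimension be subdivided into polytopes of depth two?

As far as we know, this was open from dimension $5$ on, and no bound on the depth independent of the dimension was known. The later progress on networks rests on signed identities instead. After the computations of~\cite{R+26}, Brunck, Hertrich, Rue{\ss}, Stade and Yehudayoff~\cite{BHRSY26} proved that two hidden layers always suffice (see also~\cite{Zi26}). They write the simplex, modulo polytopes of lower dimension, as a rational combination of pyramids over parallelotopes. These pyramids overlap, leave the simplex and occur with both signs. Here we answer the subdivision problem affirmatively: every polytope can be cut into products of such pyramids (Theorem~\ref{th:depthtwo}).

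We obtain this from a general way of turning signed identities into dissections. Call cylinder a product of two polytopes of positive dimension. The classical theory of Hadwiger, Jessen, Thorup and Sah~\cite{Ha57,JT78,Sa79} classifies polytopes up to cutting, translating the pieces, and adding or removing cylinders. The invariants are certain alternating sums of edge lengths. Our main result (Theorem~\ref{th:main}) says that, in dimension at least $3$, the same invariants decide into which pieces a convex polytope can be cut when nothing is moved and nothing is added. The statement is false in the plane, where tilings by parallelograms have been studied in~\cite{KaSo92,Ke93}.

The proof passes from the bottom of the polytope to its top through a stack of discontinuous piecewise affine surfaces. The slope of such a surface is a coloring of the base, and repainting a cylinder of the base produces only cylinders in between. By repeated repainting, a simplex of the base can be broken into small copies and carried to any other place. This allows us to move all the invariants away from the boundary, to places where there is room for a signed identity.

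\begin{remark}
\begin{enumerate}[(a)]
\item Our dissections are not required to be face-to-face.
\item Theorem~\ref{th:depthtwo} uses the identity of~\cite{BHRSY26}. Theorem~\ref{th:main} is independent of it.
\item We do not decide whether the maximum has networks of constant depth and polynomial size. We only show that a subdivision of bounded depth has exponentially many pieces (Proposition~\ref{pro:count}).
\end{enumerate}
\end{remark}

\section{Polytopes and cylinders}

\subsection{Dissections and classes}

Let $V$ be a real vector space of dimension $d\geq1$. A polytope is the convex hull of a non-empty finite subset of $V$. A zonotope is a Minkowski sum of segments.

\begin{definition}
\begin{enumerate}[(a)]
\item A polytope is \emph{solid} if it has dimension $d$, and \emph{flat} otherwise.
\item A \emph{dissection} of a set is a finite family of solid polytopes, with disjoint interiors, whose union is this set.
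\item A \emph{cylinder} is a solid polytope $A+B$ with $\dim A\geq1$, $\dim B\geq1$ and $\dim A+\dim B=d$.
\item A \emph{homothet} of $P$ of ratio $\lambda>0$ is a translate of $\lambda P$.
\end{enumerate}
\end{definition}

For $u\in V^*$, we denote by $h_P(u)$ the maximum of $u$ on $P$ and by $P^u$ the face where it is attained. We set
\[
M(V)=\operatorname{span}_\R\{h_P\,;\,P\text{ a polytope}\}\big/
\operatorname{span}_\R\{h_P\,;\,P\text{ a flat polytope}\},
\]
and we call the image $[P]$ of $h_P$ the \emph{class} of $P$. Clearly $[A+B]=[A]+[B]$, a homothet of $P$ of ratio $\lambda$ has class $\lambda[P]$, and a cylinder has class $0$. The next lemma is classical.

\begin{lemma}\label{le:add}
If $\sum_ia_i\mathbf 1_{P_i}=0$ almost everywhere, then $\sum_ia_i[P_i]=0$.
\end{lemma}
\begin{proof}
The function $\sum_ia_i\mathbf 1_{P_i}$ is a linear combination of indicator functions of flat polytopes. Moreover, $h_P$ depends linearly on $\mathbf 1_P$, since the Euler characteristic $\chi$ does and
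$h_P(u)=\int_\R\bigl(\chi(P\cap\{u\geq t\})-\mathbf 1_{t\leq0}\,\chi(P)\bigr)\,dt$.
\end{proof}

\begin{notation}\label{not:W}
When $V=W\times\R$, we denote by $\pi\colon V\to W$ the projection. For $s\in W^*$ and a polytope $A\subset W$, we set
\[
u_s(x,y)=y-s(x),\qquad A[s]=\{(x,y)\,;\,x\in A,\ \min\nolimits_As\leq y\leq s(x)\}.
\]
\end{notation}
One has
\begin{equation}\label{eq:trunc}
(A+B)[s]=A[s]+B[s],\qquad \dim A[s]\leq\dim A+1.
\end{equation}

\subsection{Review on Hadwiger invariants}

We recall how classes are computed. This subsection is only used in Corollary~\ref{cor:prisms}.

Assume $d\geq2$ and let $u\neq0$. The element $[P^u]-[P^{-u}]$ of $M(\ker u)$ is Minkowski linear in $P$ and vanishes when $P$ is flat. Hence it defines a linear map $\delta_u\colon M(V)\to M(\ker u)$. The following statement is known (see~\cite{JT78,Sa79} and, in this form over $\mathbb Q$, \cite{BHRSY26}).

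\begin{proposition}\label{pro:hadw}
An element of $M(V)$ annihilated by all the maps $\delta_u$ is zero.
\end{proposition}
\begin{proof}
Write $V=W\times\R$. By~\eqref{eq:trunc}, $A\mapsto A[s]$ induces a linear map $T_s\colon M(W)\to M(V)$. A polytope $P\subset\{y>0\}$ is, almost everywhere, the union of the columns joining its upper facets to $\{y=0\}$, minus the union of the columns joining its lower facets to $\{y=0\}$. By Lemma~\ref{le:add},
\[
[P]=\sum_sT_s\bigl([\pi P^{u_s}]-[\pi P^{-u_s}]\bigr).
\]
This formula extends by linearity to $M(V)$, and its terms factor through the $\delta_{u_s}$.
\end{proof}

Fix a Euclidean structure on $V$. By induction on $d$, the class of a linear combination of polytopes is determined by, and determines, the values on it of the functions
\begin{equation}\label{eq:hadw}
P\longmapsto\sum_{\varepsilon\in\{\pm1\}^{d-1}}\varepsilon_1\cdots\varepsilon_{d-1}\,
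\operatorname{length}\bigl((\cdots(P^{\varepsilon_1u_1})\cdots)^{\varepsilon_{d-1}u_{d-1}}\bigr),
\end{equation}
where $u_1,\dots,u_{d-1}$ are orthonormal. These are the Hadwiger invariants of degree one.

\subsection{Mixed dissections}

We shall use the standard construction of mixed subdivisions (see~\cite[\S\,9.2]{DRS10}). Let $P_1,\dots,P_r$ be polytopes whose sum is solid, and let $w_i$ be a convex piecewise affine function on $P_i$, called its lifting. For $u\in V^*$, let $P_i(u)$ be the subset of $P_i$ where $u-w_i$ is maximal. Then
\begin{equation}\label{eq:mixed}
\text{the solid cells }P_1(u)+\dots+P_r(u)\text{ form a dissection of }P_1+\dots+P_r.
\end{equation}
Indeed, they are the domains of affinity of the infimal convolution of the $w_i$.

\begin{lemma}\label{le:sum}
A solid sum $P_1+\dots+P_r$ has a dissection into cylinders and one translate of each solid $P_i$. In particular, a solid sum of flat polytopes has a dissection into cylinders.
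\end{lemma}
\begin{proof}
Take linear liftings, so that $P_i(u)$ is a face of $P_i$. Consider faces $F_i\subset P_i$ whose directions are not in direct sum, and fix a non-trivial relation $\sum_iv_i=0$ with $v_i$ parallel to $F_i$. If $F_i=P_i(u)$ for all $i$, then $\sum_iw_i(v_i)=\sum_iu(v_i)=0$. A generic choice of the $w_i$ avoids these finitely many equations, and then every cell is a direct sum of faces. Such a cell, if solid, is a cylinder or a translate of some $P_i$. The second case occurs exactly when $P_i$ is solid and $u=w_i$.
\end{proof}

\begin{lemma}\label{le:shrink}
Let $A$ be solid, let $L$ be flat and let $B\subset L$ be a polytope. Then $A+L$ has a dissection into $A+B$ and cylinders.
\end{lemma}
\begin{proof}
Lift $A$ by $0$, and lift $L$ by a non-negative function with zero set $B$. The cell at $u=0$ is $A+B$. The other cells are sums of two flat polytopes, and Lemma~\ref{le:sum} applies to them.
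\end{proof}

The next lemma is a form of Hadwiger's decomposition of a dilated simplex~\cite{Ha57}.

\begin{lemma}\label{le:beads}
Let $A$ be a solid simplex, $[p,q]$ an edge of $A$ and $n\geq2$ an integer. For $t\in A$, set $A_n(t)=t+\frac1n(A-t)\subset A$. Then $A$ has a dissection into cylinders and the simplices $A_n(t_j)$, where $t_j=p+\frac{j}{n-1}(q-p)$ and $0\leq j\leq n-1$.
\end{lemma}
\begin{proof}
Choose $\omega\in V^*$ with $A^{-\omega}=\{p\}$ and $A^\omega=\{q\}$. Write $A$ as the sum of $n$ copies of $\frac1nA$, lifted by $0,\omega,\dots,(n-1)\omega$. The cell at $j\omega$ is $\frac1n(A+jq+(n-1-j)p)=A_n(t_j)$. The other cells are sums of flat polytopes.
\end{proof}

\begin{lemma}\label{le:segment}
Assume $d\geq3$. A solid polytope $P$ has a dissection into cylinders and two polytopes $\frac12P+I$ and $\frac12P+I'$, where $I$ and $I'$ are segments of positive length.
\end{lemma}
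\begin{proof}
(i) Let $\Sigma$ be the set of $u\neq0$ such that $\dim P^u\geq1$. It is the union of the normal cones of the edges of $P$, with the origin removed. The cones of two edges of a facet share the normal of this facet, and two adjacent facets share an edge because $d\geq3$. Hence $\Sigma$ is connected.

Suppose that $\Sigma\cap(-\Sigma)=\varnothing$. Then $-\Sigma$ lies in the open normal cone of a single vertex $p$. Therefore every outer facet normal attains its minimum on $P$ at $p$. This is absurd for a facet containing $p$.

\spa
(ii) Choose $\omega\in\Sigma\cap(-\Sigma)$ and lift two copies of $\frac12P$ by $0$ and $\omega$. The cells are $\frac12P+\frac12P^{-\omega}$, $\frac12P+\frac12P^{\omega}$ and sums of flat polytopes. Apply Lemma~\ref{le:shrink} to the first two and Lemma~\ref{le:sum} to the others.
\end{proof}

\section{Colorings}

In this section, $W$ is a real vector space of dimension at least $2$ and $D\subset W$ is a solid polytope. For a subset of $W$, the words solid, flat and cylinder refer to $W$. Note that segments are flat.

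\subsection{Repainting}

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{coloring} is a map $c\colon D\to W^*$, defined almost everywhere, which is constant on the interior of each piece of some dissection of $D$.
\item A \emph{repainting} consists in choosing a cylinder $E\subset D$ on which $c$ is constant and replacing this constant with another one.
\item One writes $c\sim c'$ if $c'$ is obtained from $c$ by finitely many repaintings. This is an equivalence relation.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:slide}
Let $B$ be a solid polytope and let $a\in W$, with $B+[0,a]\subset D$. Assume that $c=s$ on $B$ and $c=0$ on the rest of $B+[0,a]$. Let $c'$ be obtained by giving $B$ the color $0$ and then $B+a$ the color $s$. Then $c\sim c'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:shrink}, the polytope $B+[0,a]$ has a dissection into $B$ and cylinders. Repaint these cylinders with $s$. It also has a dissection into $B+a$ and cylinders. Repaint those with $0$.
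\end{proof}

We shall say that $B$ \emph{slides} to $B+a$.

\subsection{Transport of simplices}

\begin{lemma}\label{le:transport}
Let $A$ be a solid simplex with a marked edge. Let $B_1,\dots,B_m$ be translates of $\frac1mA$ with disjoint interiors, and mark their corresponding edges. Let $U\subset D$ be an open set containing the interiors of all these simplices. Assume that
\begin{enumerate}[{\rm(a)}]
\item the $m+1$ marked edges are pairwise disjoint, and their complement in $U$ is connected,
\item $c=s$ on $A$ and $c=0$ on $U\setminus A$.
\end{enumerate}
Let $c'$ be obtained by giving $A$ the color $0$ and then $B_1,\dots,B_m$ the color $s$. Then $c\sim c'$.
\end{lemma}
\begin{proof}
(i) We first choose routes. Let $[p,q]$ be the marked edge of $A$. Choose a point $p'\neq p$ in the facet opposite to $q$ and a point $p''\in\Int(A)$, both so close to $p$ that the segments $[p,p']$ and $[p',p'']$ avoid the other marked edges. The segment $[p',p'']$ also avoids $[p,q]$. Define similarly $p_i,q_i,p_i',p_i''$ for $B_i$. By (a), there is a polygonal path $\gamma_i\subset U$ from $p''$ to $p_i''$ which avoids all the marked edges.

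\spa
(ii) Let $n$ be large. By Lemma~\ref{le:beads}, $A$ has a dissection into cylinders and $mn$ translates of $\frac1{mn}A$, which we call beads. Repaint the cylinders with $0$. In the same way, $B_i$ has a dissection into cylinders and $n$ translates of $\frac1{mn}A$, which we call slots. Each bead or slot lies within distance $O(1/n)$ of its marked edge.

\spa
(iii) We take the beads out of $A$ one at a time, beginning with the one at $p$. When its turn comes, the bead $A_{mn}(t_j)$ moves through the positions $A_{mn}(t)\subset A$, where $t$ follows the path
\[
t_j\longrightarrow p\longrightarrow p'\longrightarrow p''.
\]
These are three slides. Indeed, let $x_q$ be the barycentric coordinate of $q$ in $A$. The beads which are still in place lie in $\{x_q\geq\frac{j+1}{mn}\}$. During the first two moves, our bead lies in $\{x_q\leq\frac{j+1}{mn}\}$. During the third one, it stays at a distance from $[p,q]$ which is bounded below for $n$ large. During all three, it stays away from the other marked edges, hence from the slots.

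\spa
(iv) Choose $i$ such that $B_i$ has an empty slot. The path $\gamma_i$ is at positive distance from the marked edges and from the complement of $U$. Hence, for $n$ large, the bead slides along $\gamma_i$ and then, by a vector of size $O(1/n)$, to $(B_i)_n(p_i'')$. From there, the moves of (iii), performed in $B_i$ in reverse order, bring it to the empty slot closest to $q_i$.

\spa
(v) At the end, all the slots have color $s$ and the rest of $U$ has color $0$. It remains to repaint with $s$ the cylinders of the $B_i$.
\end{proof}

Let $A_1,\dots,A_r$ be solid simplices of $W$ and let $s_1,\dots,s_r\in W^*$.

\begin{definition}
A coloring has \emph{type} $(A_k,s_k)_k$ if there are finitely many homothets $A_{k,l}\subset D$ of the $A_k$, with pairwise disjoint interiors, such that
\begin{enumerate}[(a)]
\item for each $k$, the ratios of the $A_{k,l}$ are rational and have sum $1$,
\item the color is $s_k$ on $A_{k,l}$, and $0$ outside of all these simplices.
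\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:type}
Two colorings of the same type are equivalent.
\end{proposition}
\begin{proof}
We shall use twice the following fact: since $\dim W\geq2$, an open convex subset of $W$ remains connected after removing finitely many pairwise disjoint compact convex subsets.

\spa
(i) In the interior of each simplex of either coloring choose a ball, all these balls being pairwise disjoint. Let $M$ be a large common multiple of the denominators of the ratios. Consider a simplex $A$ of one of the colorings, a homothet of $A_k$ of ratio $\lambda$. Since $\dim W\geq2$, its ball contains $\lambda M$ pairwise disjoint translates of $\frac1MA_k$. By Lemma~\ref{le:transport} with $U=\Int(A)$, we may replace $A$ with these translates.

\spa
(ii) Both colorings now consist of $M$ translates of $\frac1MA_k$ for each $k$. All these simplices, for the two colorings together, are pairwise disjoint and lie in $\Int(D)$. Move those of the first coloring to those of the second, one at a time. Each move is given by Lemma~\ref{le:transport} with $m=1$, taking for $U$ the complement in $\Int(D)$ of the other simplices in their current positions.
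\end{proof}

\subsection{From colorings to dissections}

Set $V=W\times\R$. A \emph{surface} is a real function $f$ on $D$, defined almost everywhere, which is affine on the interior of each piece of some dissection. It need not be continuous. Its linear part $\partial f$ is a coloring. For two surfaces $f<g$, we denote by $R(f,g)$ the closure of $\{(x,y)\,;\,f(x)<y<g(x)\}$.

\begin{proposition}\label{pro:layers}
Let $f$ and $g$ be surfaces such that $\partial f\sim\partial g$. Assume that $f+\varepsilon\leq\psi\leq g-\varepsilon$ for some continuous function $\psi$ on $D$ and some $\varepsilon>0$. Then $R(f,g)$ has a dissection into cylinders of $V$.
\end{proposition}
\begin{proof}
(i) Let $F\subset W$ be solid and let $a<b$ be affine functions on $F$. Consider the polytope lying between their graphs. If $b-a$ is constant, it is a cylinder. In general, it is the image by an affine automorphism of the sum of $F[s]$ and a vertical segment, where $s$ is the linear part of $b-a$. If $F$ is a cylinder of $W$, this is a sum of flat polytopes of $V$ by~\eqref{eq:trunc}. Hence it has a dissection into cylinders by Lemma~\ref{le:sum}.

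\spa
(ii) Let $\partial f=c_0,c_1,\dots,c_r=\partial g$ be colorings, $c_i$ being obtained from $c_{i-1}$ by repainting a cylinder $E_i$. Choose numbers
$-\varepsilon<t_1<t_1'<\dots<t_r<t_r'<\varepsilon$.

By dissecting its two factors, one cuts $E_i$ into arbitrarily small cylinders. Hence there is an arbitrarily fine dissection $\mathcal D_i$ of $D$ such that $c_{i-1}$ and $c_i$ are constant on each piece, and each piece on which they differ is a cylinder. Choose a point $x_F$ in each piece $F\in\mathcal D_i$ and set, on $F$,
\[
f_i(x)=\psi(x_F)+t_i+\langle c_{i-1}|_F,x-x_F\rangle,\qquad
g_i(x)=\psi(x_F)+t_i'+\langle c_i|_F,x-x_F\rangle.
\]
If the $\mathcal D_i$ are fine enough, then $f_i$ and $g_i$ are uniformly close to $\psi+t_i$ and $\psi+t_i'$. Therefore
\[
f<f_1<g_1<f_2<\dots<f_r<g_r<g,
\]
and the successive differences are bounded below by a positive number.

\spa
(iii) By (i), each $R(f_i,g_i)$ has a dissection into cylinders. The other consecutive surfaces have equal linear parts. Over each piece of a common refinement of their dissections, they bound a cylinder.
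\end{proof}

\section{The dissection theorem}

In this section $V$ has dimension $d\geq3$.

\subsection{Adding a zonotope}

\begin{proposition}\label{pro:zono}
Let $P$ be a solid polytope which has a segment of positive length as a Minkowski summand, and let $Z$ be a zonotope. For $N$ large enough, $P$ has a dissection into cylinders and $N$ translates of $\frac1N(P+Z)$.
\end{proposition}
\begin{proof}
(i) Write $V=W\times\R$ so that the segment is a translate of $\{0\}\times[0,1]$, and set $D=\pi P$. Then $P=R(f,g)$, where $f$ and $g$ are continuous surfaces and $g-f\geq1$. Set $\varphi=\frac12(f+g)$.

Since $\dim W\geq2$, for $N$ large the polytope $D$ contains $N$ pairwise disjoint translates of $\frac1N\pi(P+Z)$. They are the projections of translates $P_1,\dots,P_N$ of $\frac1N(P+Z)$, which we choose so that each meets the graph of $\varphi$.

Define two surfaces $f'\leq g'$ as follows. On $\pi P_j$, they are the lower and upper boundaries of $P_j$. Dissect the rest of $D$ into small polytopes, and on each of them let $f'=g'$ be a constant, equal to a value of $\varphi$ on this polytope. For $N$ large and a fine enough dissection, $f'$ and $g'$ are within $\frac14$ of $\varphi$. Hence $P$ is the union of the sets
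\[
R(f,f'),\quad P_1,\dots,P_N,\quad R(g',g),
\]
whose interiors are disjoint.

\spa
(ii) Let us prove that $\partial g'\sim\partial g$. Recall Notation~\ref{not:W}. The region where $\partial g=s$ is $\pi P^{u_s}$, whenever this polytope is solid in $W$. Triangulate these regions for $s\neq0$. We get simplices $A_k$ with colors $s_k$, and $\partial g$ has type $(A_k,s_k)_k$.

For $s\neq0$, the region where $\partial g'=s$ consists of $N$ translates of
\[
\tfrac1N\bigl(\pi P^{u_s}+\pi Z^{u_s}\bigr),
\]
whenever this polytope is solid in $W$. The polytope $\pi Z^{u_s}$ is a sum of segments, and segments are flat in $W$. By Lemma~\ref{le:sum}, each of the $N$ translates has a dissection into cylinders of $W$ and, if $\pi P^{u_s}$ is solid, one translate of $\frac1N\pi P^{u_s}$. Repaint all these cylinders with $0$. The resulting coloring consists of $N$ translates of $\frac1NA_k$ of color $s_k$, for each $k$. Hence it has type $(A_k,s_k)_k$, and Proposition~\ref{pro:type} gives the claim.

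\spa
(iii) Proposition~\ref{pro:layers}, with $\psi=\varphi+\frac38$ and $\varepsilon=\frac18$, shows that $R(g',g)$ has a dissection into cylinders. The same argument, applied to the lower boundaries, treats $R(f,f')$.
\end{proof}

\subsection{Dissections with prescribed pieces}

\begin{theorem}\label{th:main}
Let $P,Q_1,\dots,Q_r$ be solid polytopes in a space of dimension $d\geq3$, with $r\geq0$. The following conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $P$ has a dissection in which each piece is a cylinder or a homothet of some $Q_j$.
\item $[P]=\sum_j\lambda_j[Q_j]$ for some real numbers $\lambda_j\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b) follows from Lemma~\ref{le:add}.

\spa
(b)$\Rightarrow$(a) The two polytopes given by Lemma~\ref{le:segment} have class $\frac12[P]$. Hence we may assume that $P$ has a segment of positive length as a Minkowski summand.

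By (b), $h_P-\sum_j\lambda_jh_{Q_j}$ is a linear combination of support functions of flat polytopes. Separating the coefficients according to their signs, we get
\[
P+\sum_iL_i=\sum_j\lambda_jQ_j+\sum_kL_k'
\]
with $L_i$ and $L_k'$ flat. The sum of the edges of $L_i$ is a flat zonotope whose normal fan refines that of $L_i$. Therefore a large multiple $Z_i$ of it has the form $L_i+L_i''$ for some polytope $L_i''$ (see~\cite[\S\,15.1]{Gr03}), and $L_i''$ is flat. Setting $Z=\sum_iZ_i$, we obtain
\[
P+Z=\sum_j\lambda_jQ_j+\sum_kL_k'+\sum_iL_i''.
\]
By Lemma~\ref{le:sum}, the polytope $P+Z$ satisfies (a). So do its homothets, and we conclude by Proposition~\ref{pro:zono}.
\end{proof}

Taking $r=0$ and using Proposition~\ref{pro:hadw}, we get:

\begin{corollary}\label{cor:prisms}
In dimension $d\geq3$, a solid polytope has a dissection into cylinders if and only if all its invariants~\eqref{eq:hadw} vanish. In particular, a solid polytope $P\subset\R^3$ can be cut into triangular prisms if and only if
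\[
\sum_{\varepsilon,\varepsilon'=\pm1}\varepsilon\varepsilon'\operatorname{length}\bigl((P^{\varepsilon u})^{\varepsilon'u'}\bigr)=0
\]
for all orthonormal vectors $u,u'$.
\end{corollary}

Here prisms may be oblique.

\begin{remark}
Theorem~\ref{th:main} is false for $d=2$. Let $P$ be a triangle and let $Q$ be the sum of $P$ and a regular octagon. Then $[P]=[Q]$, and all the angles of $Q$ are obtuse. Suppose that $P$ is dissected into parallelograms and homothets of $Q$. List in order the $m$ pieces having an edge on a given side of $P$, and let $\alpha_i,\beta_i$ be their angles at the ends of that edge. One has $\alpha_i+\beta_i\geq\pi$, so that the sum of all these angles is at least $m\pi$. On the other hand, $\beta_i+\alpha_{i+1}\leq\pi$ and $\alpha_1+\beta_m<\pi$, so that it is less than $m\pi$.
\end{remark}

\section{Subdivisions of depth two}

\subsection{Review on depth}

\begin{definition}
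\begin{enumerate}[(a)]
\item A point has depth $0$. A polytope has \emph{depth at most $k$} if it is a finite Minkowski sum of polytopes $\conv(A\cup B)$, where $A$ and $B$ have depth at most $k-1$.
\item Following~\cite{BHRSY26}, a \emph{paramid} is the convex hull of a parallelotope and a point outside of its affine span. In particular, segments and triangles are paramids.
\item A \emph{product of paramids} is a sum $\Pi_1+\dots+\Pi_m$ of paramids, $m\geq1$, whose dimension is $\sum_i\dim\Pi_i$.
\end{enumerate}
\end{definition}

Parallelotopes have depth at most $1$. Hence products of paramids have depth at most $2$.

We shall need the following identity. It is proved in~\cite{BHRSY26} (see \S\,1.3 there for an explicit formula), and another proof is given in~\cite[(42), (45)]{Zi26}. These papers treat the standard simplex, and the general case follows by an affine change of coordinates.

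\begin{theorem}[\cite{BHRSY26}]\label{th:signed}
Let $\Delta$ be a solid simplex in dimension $d\geq2$. Then $h_\Delta$ is a linear combination of support functions of solid paramids and of flat polytopes.
\end{theorem}

\subsection{Dissections into products of paramids}

\begin{theorem}\label{th:depthtwo}
In any dimension $d\geq1$, every solid polytope has a dissection into products of paramids. In particular, every simplex can be subdivided into finitely many polytopes of depth at most two.
\end{theorem}
\begin{proof}
(i) We use induction on $d$. For $d\leq2$, it is enough to triangulate. Let $P$ be solid of dimension $d\geq3$.

\spa
(ii) The cube $[0,1]^d$ has class $0$ and is dissected into the $d$ paramids $\{x\in[0,1]^d\,;\,x_i=\max_jx_j\}$. Any solid paramid $\Pi$ is an affine image of one of them. By Lemma~\ref{le:add}, $-[\Pi]$ is therefore the sum of the classes of $d-1$ solid paramids.

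\spa
(iii) Triangulating $P$ and applying Lemma~\ref{le:add} and Theorem~\ref{th:signed}, we write $[P]$ as a linear combination of classes of solid paramids. By (ii), we may take the coefficients to be non-negative. By Theorem~\ref{th:main}, $P$ has a dissection into paramids and cylinders.

\spa
(iv) Let $A+B$ be one of these cylinders. By the induction hypothesis, $A$ and $B$ have dissections $\{A_i\}$ and $\{B_j\}$ into products of paramids, in their affine spans. The polytopes $A_i+B_j$ are products of paramids and form a dissection of $A+B$.
\end{proof}

\begin{remark}
For $d=3$, paramids alone suffice, by~\cite{BBHSY25}. We do not know whether this remains true for all $d$.
\end{remark}

\subsection{The number of pieces}

We end by showing that such subdivisions are necessarily large. The first step below is essentially the bound on the asymmetry of polytopes of small depth found in~\cite{BBY25,BY26}.

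\begin{proposition}\label{pro:count}
A dissection of a $d$-dimensional simplex into polytopes of depth at most $k$ has at least $\frac12\bigl(1-e^{-2^{k+1}}\bigr)^{-(d+1)}$ pieces.
\end{proposition}
\begin{proof}
(i) If $K$ has depth at most $k$, then there exists $z\in K$ such that
\begin{equation}\label{eq:asym}
2^kz-x\in(2^k-1)K\quad\text{for all }x\in K.
\end{equation}
This is clear for $k=0$, and the property is preserved by Minkowski sums. Let $K=\conv(A\cup B)$, where $A$ and $B$ satisfy~\eqref{eq:asym} for $k-1$, with points $z_A$ and $z_B$. Set $z=\frac12(z_A+z_B)$. For $x\in A$,
\[
2^kz-x=(2^{k-1}z_A-x)+2^{k-1}z_B\in(2^{k-1}-1)A+2^{k-1}B\subset(2^k-1)K.
\]
The same holds for $x\in B$, hence for $x\in K$ by convexity.

\spa
(ii) Set $n=d+1$ and $\Delta=\{x\in\R_{\geq0}^n\,;\,\sum_ix_i=1\}$, and assume that $K\subset\Delta$. By~\eqref{eq:asym}, one has $x_i\leq2^kz_i$ on $K$ for all $i$.

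Let $E_1,\dots,E_n$ be independent exponential random variables of mean $1$, and let $S$ be their sum. The point $X=(E_1,\dots,E_n)/S$ is uniform in $\Delta$ and independent of $S$, and $S\leq2n$ with probability at least $\frac12$. If $X\in K$ and $S\leq2n$, then $E_i\leq2^{k+1}nz_i$ for all $i$. Therefore
\[
\frac{\operatorname{vol}K}{2\operatorname{vol}\Delta}\leq\prod_{i=1}^n\bigl(1-e^{-2^{k+1}nz_i}\bigr)\leq\bigl(1-e^{-2^{k+1}}\bigr)^n,
\]
where the last inequality uses $\sum_iz_i=1$ and the concavity of $\log(1-e^{-t})$. Summing over the pieces gives the result.
\end{proof}

\end{document}
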